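\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\NMix}{NMix}
\DeclareMathOperator{\MAM}{MAM}
\DeclareMathOperator{\MATM}{MATM}
\DeclareMathOperator{\NMAM}{NMAM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
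\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\kb}{\overline{k}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uo}{\underline{\omega}}

\title[The base-change sequence of motivic Hopf dg algebras]{A short proof of the base-change sequence\\ for noncommutative mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Tabuada places the motivic Hopf dg algebra of noncommutative mixed motives over a field in a short exact sequence, between the functions on the absolute Galois group and the corresponding algebra over an algebraic closure. We obtain exactness in the middle and on the right from a single application of the projection formula. The same computation gives Tabuada's formula for noncommutative mixed Artin motives. The original argument for exactness on the left has a gap, which we close by a dimension count over finite fields.
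\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative mixed motives}
Let $k$ be a field of characteristic zero and $R$ a commutative $k$-algebra. Each dg category $\cA$ over $k$ has a motive $U(\cA)$ with coefficients in $R$. The motives of the smooth proper dg categories generate a thick subcategory $\NMix(k;R)$ and a localizing subcategory $\NMix(k;R)^\oplus$. The latter receives from Voevodsky's motives an $R$-linear, sum-preserving, symmetric monoidal functor $\Psi$, with $\Psi(M_R(X)^\vee)\simeq U(\mathrm{perf}_{\mathrm{dg}}(X))$ for $X$ smooth projective; see \cite{TabVoev,Tab}.

\subsection*{Motivic Hopf dg algebras}
To a suitable symmetric monoidal functor $\omega:\cC\to\cD(R)$ with right adjoint $\uo$, Ayoub \cite[\S1]{Ayoub1} attaches the Hopf algebra $\cH(\cC):=\omega\uo(R)$ in $\cD(R)$. Tabuada \cite{Tab} applied this to Hochschild homology. We abbreviate $\cH(\NMix(k;R)^\oplus)$ to $\cH(k)$. The localizing subcategory $\NMAM(k;R)^\oplus$ generated by the $U(l)$, for $l/k$ finite, has a Hopf dg algebra as well. So do the categories $\MAM(k;R)^\oplus$ and $\MATM(k;R)^\oplus$ of mixed Artin and mixed Artin--Tate motives, by composition with $\Psi$.

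\subsection*{Base-change sequences}
For absolute Hodge motives, the motivic Galois group of $k$ is an extension of $\Gamma:=\mathrm{Gal}(\kb/k)$ by that of $\kb$ \cite[\S6]{DM}. Marcolli and Tabuada \cite{MT} proved a conditional analogue for noncommutative numerical motives, and Kahn \cite{Kahn} has a short proof that covers many Tannakian categories of motives. For Voevodsky's motives the sequence is due to Ayoub \cite{Ayoub2}; see also \cite[\S1.5]{Anabelian}.

For noncommutative mixed motives it is the final theorem of \cite{Tab}, and the only argument we know is the one in \cite[\S\S10--11]{Tab}. That argument treats each finite Galois extension through a restriction functor and its decomposition into Galois twists. It then passes to the limit by two continuity results for Hopf dg algebras. Here we work over $\kb$ from the start, and need neither the decomposition nor the limits of Hopf algebras.

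\section{Statement of results}

\subsection*{The short exact sequence}
Write $\cC^0(\Gamma,R)$ for the Hopf algebra of locally constant functions $\Gamma\to R$.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative $\kb$-algebra. Then $\cH(\MAM(k;R)^\oplus)\simeq\cC^0(\Gamma,R)$, and the functors $\Psi$ and $-\otimes_k\kb$ induce a short exact sequence of Hopf dg algebras
$$1\longrightarrow\cC^0(\Gamma,R)\stackrel{\alpha}{\longrightarrow}\cH(k)\stackrel{\beta}{\longrightarrow}\cH(\kb)\longrightarrow1\,.$$
That is:
\begin{itemize}
\item[(i)] $\beta\alpha$ is the composite of the counit and the unit, and $\beta$ induces an isomorphism $\cH(k)\otimes_{\cC^0(\Gamma,R)}R\simeq\cH(\kb)$;
\item[(ii)] $\beta$ is surjective on cohomology, and even has a section in $\cD(R)$;
\item[(iii)] $\alpha$ is injective on cohomology, and even has a retraction in $\cD(R)$.
\end{itemize}
\end{theorem}

For $k\subset\bbC$ and $R$ a $\bbC$-algebra, this is the content of \cite[Thms.~2.9 and 2.10]{Tab}. We need no complex embedding, because we do not compare with Betti cohomology. Items (i) and (ii) come from the formal Lemma~\ref{lem:key}, which also yields \cite[Thm.~2.7]{Tab}:

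\begin{theorem}\label{thm:artin}
Let $R$ be a commutative $k$-algebra. The morphism of Hopf dg algebras defined by $\Psi$ induces an isomorphism
$$\cH(\MATM(k;R)^\oplus)\otimes_{R[t,t^{-1}]}R\simeq\cH(\NMAM(k;R)^\oplus)\,,$$
where $t$ comes from the Tate motive $R(1)[2]$ and acts on $R$ as $1$.
\end{theorem}

\subsection*{Conjugate realizations}
Item (iii) is not formal. The proof of \cite[Prop.~11.5]{Tab} obtains it by regarding certain algebras, indexed by the Galois group, as Hopf algebras, whose units are then injective. These algebras need not have any augmentation, and it must be proved that they are nonzero; see Remark~\ref{rk:gap}. We deduce this from the following result. For $\sigma\in\Gamma$, let
$$\omega_\sigma:\NMix(\kb;\kb)^\oplus\longrightarrow\cD(\kb)$$
be the $\kb$-linear functor induced by $\cB\mapsto HH^{\kb}(\cB)\otimes_{\kb,\sigma}\kb$.

\begin{theorem}\label{thm:conj}
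For every $M\in\NMix(\kb;\kb)$, the total dimension of the cohomology of $\omega_\sigma(M)$ is independent of $\sigma\in\Gamma$.
\end{theorem}

We have not found this statement in the literature. Its proof, in \S\ref{sec:conj}, is the only place where we use tools that are absent from \cite{Tab}: cyclotomic spectra and the Chebotarev theorem. The method is borrowed from the work on Hodge-to-de Rham degeneration that began with Deligne--Illusie and Kaledin. The duality argument is that of Antieau--Mathew--Nikolaus \cite{AMN} and Mathew \cite{Mathew}, and spreading out over ring spectra is taken from Kaledin--Konovalov--Magidson \cite{KKM}.

\section{Preliminaries}

\subsection{Notations}
We use $\infty$-categories, and tensor products are derived. Ring spectra are connective $E_\infty$-rings unless they arise as Tate constructions, and $\bbS$ is the sphere spectrum. The right adjoint of a functor $F$ is written $\uF$.

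\subsection{Tensor functors}\label{sub:tensor}
By a \emph{tensor category} we mean an $R$-linear presentably symmetric monoidal stable $\infty$-category that has a compact unit and is generated by dualizable objects. The categories marked ${}^\oplus$ above are examples. A \emph{tensor functor} is an $R$-linear symmetric monoidal functor $F:\cC\to\cC'$ that preserves colimits. It preserves compact objects, since these are the dualizable ones, so $\uF$ preserves colimits. The projection formula
$$M\otimes\uF(N)\simeq\uF(F(M)\otimes N)$$
holds by adjunction for dualizable $M$, and therefore for all $M$. In particular, every tensor functor $\omega:\cC\to\cD(R)$ satisfies Ayoub's conditions: it has a right adjoint obeying the projection formula, and the structure functor $\cD(R)\to\cC$ is a monoidal section with a right adjoint.

Suppose that $\omega=\omega'F$, so that $\uo=\uF\,\uo'$. Let $\varepsilon:F\uF\to\id$ be the counit. The morphism of Hopf algebras $\cH(\cC)\to\cH(\cC')$ induced by $F$ is $\omega'(\varepsilon_{\uo'(R)})$; see \cite[Prop.~1.48]{Ayoub1}.

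\subsection{Noncommutative motives}
For ring spectra $\Lambda$ and $E$, let $\Mot(\Lambda;E)$ be the category of $E$-modules in the additive motives of $\Lambda$-linear categories. Over a field these are the motives of dg categories, and only that case occurs before \S\ref{sec:conj}. We use three standard facts. For (M1) and (M2) see \cite{Duke,CT} and \cite[\S5]{HSS}; for (M3) see \cite{Toen} and \cite[\S3]{KKM}.
\begin{itemize}
\item[(M1)] The functor $U$ is symmetric monoidal, preserves filtered colimits, and takes split exact sequences to direct sums. It is universal among such functors with values in presentably symmetric monoidal stable $E$-linear categories.
\item[(M2)] If $\cA$ is smooth proper, then $U(\cA)$ is compact and dualizable. For any $\cB$, the spectrum of maps $U(\cA)\to U(\cB)$ is $K(\cA^\op\otimes_\Lambda\cB)\otimes E$, naturally in $\cB$, $\Lambda$ and $E$.
\item[(M3)] A smooth proper category over a filtered colimit $\colim_i\Lambda_i$ is the base-change of a smooth proper category over some $\Lambda_i$.
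\end{itemize}

\subsection{Results used only in \S\ref{sec:conj}}
A ($p$-typical) cyclotomic spectrum is a spectrum $X$ with an $S^1$-action and an equivariant Frobenius $X\to X^{tC_p}$. These form a presentably symmetric monoidal stable category, on which the Frobenius is a lax monoidal transformation. A spectrum $E$ gives a cyclotomic spectrum $E^\triv$, with trivial action and the canonical map $E\to E^{tC_p}$; see \cite{NS}.
\begin{itemize}
\item[(T1)] $\THH$ is a functor as in (M1) from $\Lambda$-linear categories to cyclotomic $\THH(\Lambda)$-modules. For a map $\Lambda\to B$ to an ordinary ring, one has $\THH(\cB)\otimes_{\THH(\Lambda)}B\simeq HH^B(\cB\otimes_\Lambda B)$ \cite[\S2]{Mathew}.
\item[(T2)] For a field $\bbF$ of characteristic $p$, the composite $\THH(\bbF)\to\THH(\bbF)^{tC_p}\to\bbF^{tC_p}$ induces $\Fr:x\mapsto x^p$ on $\pi_0$ \cite[Ex.~IV.1.2 and Cor.~IV.2.4]{NS}.
\item[(T3)] The functor $\pi_0$ is an equivalence from \'etale $\Lambda$-algebras to \'etale $\pi_0\Lambda$-algebras. If $T$ is \'etale over $\bbS$, then $\Map(T,E)\simeq\Hom(\pi_0T,\pi_0E)$ for every $E_\infty$-ring $E$ \cite[\S7.5]{HA}. As these spaces are discrete, $\THH(T)=S^1\otimes T\simeq T$.
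\item[(T4)] (Chebotarev \cite[Thm.~7]{Serre}.) Let $S$ be a finitely generated domain of characteristic zero, and $G$ a finite group of automorphisms such that $S^G\to S$ is an \'etale $G$-cover. For each $\gamma\in G$ there is a homomorphism $b$ from $S$ to a finite field such that $b\gamma=\Fr^jb$ for some $j$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Functors with generating image}
Let $F:\cC\to\cC'$ and $\omega':\cC'\to\cD(R)$ be tensor functors, $\omega:=\omega'F$, and $\eta:\one\to\uo'(R)$ the unit. The commutative algebra $A:=\omega\uF(\one)$ comes with algebra maps
$$u:=\omega\uF(\eta):A\longrightarrow\cH(\cC)\,,\qquad e:=\omega'(\varepsilon_\one):A\longrightarrow R\,.$$
Naturality of $\varepsilon$ gives
\begin{equation}\label{eq:square}
\omega'(\varepsilon_{\uo'(R)})\circ u=\omega'(\eta)\circ e\,.
\end{equation}
The next lemma reflects the known description of $\cC'$ as a category of modules over $\uF(\one)$ \cite[Prop.~5.29]{MNN}, but it is quicker to prove it directly.

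\begin{lemma}\label{lem:key}
If the image of $F$ generates $\cC'$ as a localizing subcategory, then the map $\cH(\cC)\otimes_AR\to\cH(\cC')$ defined by \eqref{eq:square} is invertible.
\end{lemma}
\begin{proof}
The counit $\varepsilon$ is lax monoidal, so for $N\in\cC'$ the map $\omega'(\varepsilon_N)$ is linear over $e$. It induces a natural map
$$\omega\uF(N)\otimes_AR\longrightarrow\omega'(N)\,.$$
If $N=F(M)$, the projection formula gives $\omega\uF(N)\simeq\omega(M)\otimes A$, and the map becomes the identity of $\omega(M)$. Both sides preserve colimits, so the map is invertible for every $N$. Take $N=\uo'(R)$.
\end{proof}

\subsection{Reduction of the coefficients}
The categories in Theorem~\ref{thm:main} are the categories of $R$-modules in their versions with coefficients $\kb$. The functors between them are obtained by extension of scalars. So are the right adjoints, which are linear and preserve colimits. Hence the sequence for $R$ is the sequence for $\kb$ tensored with $R$, and \emph{we may assume that $R=\kb$}. Over a field, maps of complexes that are injective or surjective on cohomology split in the derived category, so it suffices to check (ii) and (iii) on cohomology.

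From now on $F:=-\otimes_k\kb$, $\omega':=\omega_1$ and $\omega:=HH^k(-)\otimes_kR$. Then $\beta=\omega_1(\varepsilon_{\uo_1(R)})$. Note that $\omega\simeq\omega_\sigma F$ for every $\sigma\in\Gamma$, because $\sigma$ fixes $k$.

\subsection{Proof of items (i) and (ii)}
By Lemmas~\ref{lem:F} and \ref{lem:artin} below, the image of $F$ generates, $A=\cC^0(\Gamma,R)$ with counit $e$, and $u=\alpha$. So (i) is \eqref{eq:square} together with Lemma~\ref{lem:key}. The surjection $e$ is the localization at the idempotents that take the value $1$ at $1\in\Gamma$, hence is flat. Therefore $H^*\cH(\kb)=H^*\cH(k)\otimes_AR$ is a quotient of $H^*\cH(k)$, which is (ii).

\begin{lemma}\label{lem:F}
The image of $F$ generates $\NMix(\kb;R)^\oplus$, and $\uF(\one)$ is the motive $U(\kb)$ of the $k$-algebra $\kb$. Moreover $A\simeq\cC^0(\Gamma,R)$, and $\omega_\sigma(\varepsilon_\one):A\to R$ is evaluation at $\sigma$.
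\end{lemma}
\begin{proof}
Let $\cB$ be smooth proper over $\kb$. By (M3), $\cB\simeq\cB_0\otimes_l\kb$ with $\cB_0$ smooth proper over a finite extension $l/k$. Then $\cB_0$ is proper over $k$, and it is smooth over $k$ because $l$ is a direct factor of $l\otimes_kl$. Since $\kb$ is a direct factor of $l\otimes_k\kb$, the motive $U(\cB)$ is a summand of $U(\cB_0\otimes_k\kb)=FU(\cB_0)$. This proves generation.

The motive $U(\kb)=\colim_lU(l)$ lies in $\NMix(k;R)^\oplus$. The multiplication $\kb\otimes_k\kb\to\kb$ gives an algebra map $FU(\kb)\to\one$, hence an algebra map $U(\kb)\to\uF(\one)$. By (M2), its effect on maps out of a generator $U(\cA)$ is obtained by applying $K(\cA^\op\otimes_k-)\otimes R$ to the composite $\kb\to\kb\otimes_k\kb\to\kb$. This composite is the identity, so $U(\kb)\simeq\uF(\one)$.

Separability gives $HH^k(\kb)=\kb$, so $A=\kb\otimes_kR$. As $\varepsilon_\one$ is induced by multiplication, $\omega_\sigma(\varepsilon_\one)$ sends $x\otimes r$ to $\sigma(x)r$. By Galois theory these maps identify $A$ with $\cC^0(\Gamma,R)$.
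\end{proof}

\begin{lemma}\label{lem:artin}
We have $\cH(\MAM(k;R)^\oplus)\simeq\cC^0(\Gamma,R)$ as Hopf algebras, and $\alpha=u$.
\end{lemma}
\begin{proof}
By \cite[p.~217]{Voev}, $\MAM(k;R)^\oplus$ is the derived category of the semisimple category of discrete $R$-linear representations of $\Gamma$. For a finite \'etale $k$-algebra $l$, the motive $\fh(l):=M_R(\mathrm{Spec}\,l)^\vee$ is the space of functions on $\Hom_k(l,\kb)$, that is, $l\otimes_kR$. We also have $\omega\Psi\fh(l)=\omega U(l)=l\otimes_kR$. This identification respects tensor products and algebra homomorphisms.

It then respects every morphism $h:\fh(l)\to\fh(l')$. Indeed, choose a finite Galois extension $l''$ that splits $l$ and $l'$. The homomorphisms $l'\to l''$ are jointly injective on $l'\otimes_kR$, and the composite of $h$ with any of them is a linear combination of homomorphisms $l\to l''$. Every object is a sum of shifts of summands of the $\fh(l)$, so $\omega\Psi$ is the forgetful functor.

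The right adjoint of the forgetful functor is coinduction. It sends $R$ to the regular representation $\cC^0(\Gamma,R)=\colim_{l\subset\kb}\fh(l)$, its counit is evaluation at $1$, and the resulting Hopf algebra is $\cC^0(\Gamma,R)$. The functor $\Psi$ takes the regular representation to $U(\kb)$. So, by \S\ref{sub:tensor}, $\alpha$ is the image under $\omega$ of the map $U(\kb)\to\uo(R)$ adjoint to evaluation at $1$. The map $\uF(\eta)$ is adjoint to $e$, which is also evaluation at $1$. Hence $\alpha=u$.
\end{proof}

\subsection{Proof of item (iii)}
We use Theorem~\ref{thm:conj}, whose proof is independent of this section. Suppose that $\alpha(x)=0$ for a function $x\in A$ with $x(\sigma)\neq0$. As in \eqref{eq:square}, naturality of $\varepsilon$ gives
$$\omega_\sigma(\varepsilon_{\uo_1(R)})\circ\alpha=\omega_\sigma(\eta)\circ\omega_\sigma(\varepsilon_\one)\,.$$
Evaluating at $x$ shows that $\omega_\sigma(\eta)=0$. Write $\uo_1(R)$ as a filtered colimit of compact objects. Since $\one$ and $R$ are compact, $\eta$ factors through a map $\phi:\one\to M$ with $M\in\NMix(\kb;\kb)$ and $\omega_\sigma(\phi)=0$. However $\omega_1(\phi)\neq0$, because the counit of $\cH(\kb)$ is a retraction of $\omega_1(\eta)$.

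By Theorem~\ref{thm:conj}, $\omega_\sigma(M)$ and $\omega_1(M)$ have the same total dimension $d$. The cone of $\phi$ then has total dimension $d+1$ under $\omega_\sigma$ and $d-1$ under $\omega_1$. This contradicts Theorem~\ref{thm:conj}. \qed

\begin{remark}\label{rk:gap}
We explain why (iii) needs an argument. Let $P_\sigma:=\omega_\sigma\uo_1(R)$. The proof of Lemma~\ref{lem:key} shows that $P_\sigma$ is the localization of $\cH(k)$ at $\sigma$, so (iii) says exactly that every $P_\sigma$ is nonzero. The projection formula gives $M\otimes\uo_1(R)\simeq\uo_1\omega_1(M)\simeq\omega_1(M)\otimes\uo_1(R)$, hence a natural $P_\sigma$-linear isomorphism
$$\omega_\sigma(M)\otimes P_\sigma\simeq\omega_1(M)\otimes P_\sigma\,.$$

An augmentation $P_\sigma\to R$ would thus give $\omega_\sigma\simeq\omega_1$. This fails for $k=\bbQ$ and $\sigma$ complex conjugation. The automorphism $(x,y)\mapsto(-x,iy)$ of the elliptic curve $y^2=x^3-x$ acts on $HH_1=H^0(\Omega^1)$ by $i$, so it acts in this degree by $i$ under $\omega_1$ and by $-i$ under $\omega_\sigma$. The same holds with $\bbQ(i)$ in place of $\kb$, which is the setting of \cite[Prop.~11.5]{Tab}. The algebras $P_\sigma$ are therefore not Hopf algebras in general.

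The isomorphism also shows that, if $P_\sigma\neq0$, then $\omega_\sigma$ and $\omega_1$ kill the same morphisms. So any proof of (iii) must establish the following rationality statement: for every smooth proper dg category $\cB$ over $\overline{\bbQ}$, the kernel of the Chern character $K_0(\cB)\otimes\overline{\bbQ}\to HH_0(\cB)$ is defined over $\bbQ$.
\end{remark}

\section{Proof of Theorem \ref{thm:artin}}
Ayoub's conditions hold by \S\ref{sub:tensor}. Let $F:\MATM(k;R)^\oplus\to\NMAM(k;R)^\oplus$ be the restriction of $\Psi$. Its image contains the generators $U(l)$. Put $O:=R(1)[2]$. The comparison theorem \cite[Thm.~2.8]{TabVoev}, with scalars extended from $\bbQ$ to $R$, provides an isomorphism $v:F(O)\simeq\one$ such that
$$\bigoplus_{i\in\bbZ}\Hom(M,O^{\otimes i})\stackrel{\sim}{\longrightarrow}\Hom(F(M),\one)$$
for all compact $M$. This says that the multiplicative map $\bigoplus_iO^{\otimes i}\to\uF(\one)$ adjoint to the $v^{\otimes i}$ is invertible. Hence $A=R[t,t^{-1}]$, where $t$ is the basis of $\omega(O)$ given by $v$, and $e(t)=1$. Now apply Lemma~\ref{lem:key}. \qed

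\section{Proof of Theorem \ref{thm:conj}}\label{sec:conj}
For a ring spectrum $\Lambda$, let $\cN(\Lambda)\subset\Mot(\Lambda;\Lambda)$ be the smallest stable subcategory containing the motives of the smooth proper categories. Let $a,b:\pi_0\Lambda\to B$ be homomorphisms to an ordinary commutative ring. Regard $\cD(B)$ as $\Lambda$-linear through $b$. By (M1), the invariant $\cB\mapsto HH^B(\cB\otimes_{\Lambda,a}B)$ induces a symmetric monoidal functor
$$\omega_{a,b}:\cN(\Lambda)\longrightarrow\cD(B)\,.$$
Its values are dualizable, hence perfect, and its formation commutes with base-change in $\Lambda$ and in $B$. For $\Lambda=B=\kb$ we have $\omega_{\sigma,\id}=\omega_\sigma$. When $B$ is a field, let $d_M(a,b)$ be the total dimension of the cohomology of $\omega_{a,b}(M)$.

\begin{proposition}\label{prop:frob}
Let $\Lambda$ be \'etale over the group ring $\bbS[\bbZ^r]$ and $M\in\cN(\Lambda)$. For all homomorphisms $a,b:\pi_0\Lambda\to\bbF$ to a finite field, $d_M(\Fr\,a,b)=d_M(a,b)$.
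\end{proposition}
\begin{proof}
Since $\Fr$ has finite order, it is enough to prove $d_M(\Fr\,a,b)\leq d_M(a,b)$ for all $a$. Let $p$ be the characteristic of $\bbF$ and $n:=|\bbF^\times|$. Both $a$ and $b$ factor through the base-change of $\Lambda$ along $\bbS[\bbZ^r]\to\bbS[1/n][(\bbZ/n)^r]$. The latter ring is \'etale over $\bbS$, so we may assume that $\Lambda$ is \'etale over $\bbS$.

Consider the cyclotomic ring $T:=\THH(\Lambda)\otimes\Lambda^\triv$. By (T3), its underlying ring spectrum is $\Lambda\otimes\Lambda$, which is \'etale over $\bbS$. By (M1) and (T1), the invariant $\THH(-)\otimes\Lambda^\triv$ takes $M$ to a dualizable cyclotomic $T$-module $X_M$ with
$$X_M\otimes_{T,(a',b')}\bbF\simeq\omega_{a',b'}(M)\qquad\text{for all }a',b':\pi_0\Lambda\to\bbF\,.$$

The map $(a,b):T\to\pi_0T\to\bbF$ is $S^1$-equivariant for the trivial action on $\bbF$. Let $\psi$ be the composite $T\to T^{tC_p}\to\bbF^{tC_p}$. For a dualizable cyclotomic $T$-module $X$, put $Y:=X\otimes_{T,(a,b)}\bbF$. The Frobenius of $X$ induces a lax monoidal transformation
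$$\theta_X:X\otimes_{T,\psi}\bbF^{tC_p}\longrightarrow Y^{tC_p}\,.$$
The complex $Y$ is perfect, and $S^1$ is connected. By the Postnikov filtration, $Y$ is therefore an iterated extension of $\dim\pi_*Y$ shifts of $\bbF$ with trivial action. On such objects the exact lax monoidal functor $(-)^{tC_p}$, with values in $\bbF^{tC_p}$-modules, is symmetric monoidal. So $\theta$ is a monoidal transformation between symmetric monoidal functors on a category in which every object has a dual. Such a transformation is invertible, the inverse of $\theta_X$ being the transpose of $\theta_{X^\vee}$.

Take $X=X_M$ and compare the dimensions of $\pi_0$. Each group $\pi_i\bbF^{tC_p}=\widehat H^{-i}(C_p,\bbF)$ is one-dimensional over $\pi_0\bbF^{tC_p}=\bbF$. The filtration of $Y$ thus gives
$$\dim\pi_0Y^{tC_p}\leq d_M(a,b)\,.$$
By (T2) and the definition of $\Lambda^\triv$, the map $\pi_0\psi$ is $(\Fr\,a,b)$. By (T3), $\psi$ is then homotopic to $(\Fr\,a,b):T\to\bbF$ followed by the canonical map $\bbF\to\bbF^{tC_p}$. So the source of $\theta_X$ is $\omega_{\Fr\,a,b}(M)\otimes_\bbF\bbF^{tC_p}$, whose $\pi_0$ has dimension $d_M(\Fr\,a,b)$.
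\end{proof}

\begin{lemma}\label{lem:spread}
If $\Lambda=\colim_i\Lambda_i$ is a filtered colimit, then every object of $\cN(\Lambda)$ comes from some $\cN(\Lambda_i)$.
\end{lemma}
\begin{proof}
The exact functor $\colim_i\cN(\Lambda_i)\to\cN(\Lambda)$ is fully faithful on the generators by (M2), as $K$-theory preserves filtered colimits. Hence it is fully faithful. Its image is a stable subcategory, and it contains the generators by (M3).
\end{proof}

We now prove Theorem~\ref{thm:conj}. The motive $M$ is the image of an idempotent $q$ of an object of $\cN(\kb)$. Replacing $M$ by $M\oplus M[1]\simeq\mathrm{cone}(1-q)$, we may assume that $M\in\cN(\kb)$. The field $\kb$ is the filtered union of its $\Gamma$-stable subfields that are finitely generated over $\bbQ$. By Lemma~\ref{lem:spread}, $M$ comes from one such field $L$. The image $G$ of $\Gamma$ in $\mathrm{Aut}(L)$ is finite.

Choose a transcendence basis $t_1,\dots,t_r$ of $L/\bbQ$, and a finitely generated $G$-stable subring $S_0\subset L$ that contains the $t_i^{\pm1}$ and has fraction field $L$. Then $L$ is the filtered union of the rings $S=S_0[1/s]$ with $0\neq s\in S_0^G$. For $s$ sufficiently divisible, $S$ is \'etale over $\bbZ[t_1^{\pm1},\dots,t_r^{\pm1}]$ and is an \'etale $G$-cover of $S^G$. By (T3), these rings lift to a filtered system of \'etale $\bbS[\bbZ^r]$-algebras $\Lambda$. The colimit of this system has homotopy ring $L\otimes_\bbZ\pi_*\bbS=L$, so it is $L$. By Lemma~\ref{lem:spread} again, $M$ comes from an object of some $\cN(\Lambda)$, which we still call $M$.

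After inverting a further element of $S^G$, the finitely many perfect complexes $\omega_{\gamma,\id}(M)$ over $S=\pi_0\Lambda$, for $\gamma\in G$, have free cohomology. The number
$$d_\gamma:=d_M(b\gamma,b)$$
is then the same for all homomorphisms $b$ from $S$ to a field. Taking for $b$ the inclusion $S\subset\kb$ shows that $d_\gamma$ is the total dimension of $\omega_\sigma(M)$ for any $\sigma\in\Gamma$ above $\gamma$. Taking $b$ as in (T4), we obtain from Proposition~\ref{prop:frob} that
$$d_\gamma=d_M(\Fr^jb,b)=d_M(b,b)=d_1\,.$$
This proves Theorem~\ref{thm:conj}, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
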